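\documentclass[letterpaper,preprint,aps]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\def\dd{{\rm d}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\def\cS{\mathcal{S}}
\def\cH{\mathcal{H}}
\def\cO{\mathcal{O}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cN{\mathcal{N}}
\def\Lie{\mathcal{L}}
\def\HH{\mathbb{H}}

\begin{document}
\title{Conformal Operators for Nonlinear Gravitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Linearized gravitons in flat spacetime can be traded for unitary principal
series operators on the celestial sphere. This correspondence is extended to
exact solutions of the vacuum Einstein equations. The spacetimes considered are
those that relax, in a Lorentz invariant Sobolev norm, to the hyperbolic slicing
of the interior of a light cone. Their late-time geometries are shown to be in
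one-to-one correspondence with an explicit Hilbert space of spin-2 operators of
dimension $1+i\nu$, with no bound on the amplitude and no smoothness assumed on
the sphere. The mapping is exactly Lorentz covariant and gauge invariant, and it
gives the operators free Poisson brackets. It is the only scale covariant
extension of the linear mapping.
\end{abstract}
\maketitle

\section{Introduction}

In Ref.~\cite{LL}, Liu and Lowe decomposed linearized gravitons on 4D Minkowski
spacetime into unitary principal series representations of ${\rm SO(3,1)}$, and
obtained an invertible mapping to operators on the celestial sphere. Their work
belongs to the program of \cite{PSS}. Both their mapping and the gauge
invariance of the Weyl scalars on which it is built hold at leading order in the
perturbation. In this paper we construct an invertible mapping of this kind for
the full vacuum Einstein equations, with no expansion in the amplitude.

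The linear correspondence is well developed \cite{dBS,CFS,PS,DPP}. Beyond linear
order, a single conformal primary wavefunction gives an exact complex metric
\cite{PP}, but such metrics cannot in general be superposed. The radiative phase
space at null infinity is known to be free \cite{AS}, but this does not tell us
which of its points come from a spacetime. Spacetimes with prescribed radiation
have been built from data that are smooth at timelike infinity \cite{Fr,CP}, that
decay exponentially \cite{DHR}, or that are posed near spatial infinity
\cite{KK}. These constructions require angular derivatives of the data, which the
Hilbert space of a principal series representation does not control.

The work closest to ours in method concerns the stability of the Milne universe.
Andersson and Moncrief \cite{AM03,AM11} treated compact slices, and we use their
gauge and their type of wave energy. Wang and Yuan \cite{WY} proved stability for
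noncompact slices, and the Hamiltonian reduction in that case is studied in
\cite{DKM}. These stability theorems give decay. They do not identify asymptotic
data or recover the spacetime from them, as a holographic mapping must.

We use the hyperbolic slices inside the light cone, in place of the de Sitter
slices of \cite{LL}, because on them a Lorentz invariant norm controls products
of fields. Let $\HH$ be the unit future hyperboloid, with metric $\gamma$ and
covariant derivative $D$. Inside the future light cone the flat metric is
$e^{2T}(-\dd T^2+\gamma)$. We write the full metric and the extrinsic curvature
of its slices as
\begin{align}
\dd s^2&=e^{2T}\left[-N^2\dd T^2+g_{ij}(\dd x^i+X^i\dd T)(\dd x^j+X^j\dd T)\right],
\nonumber\\
g&=\gamma+h,\qquad K=e^T(g+\Sigma),\qquad w=h+2\Sigma\,.\label{eq:metric}
\end{align}
Here $\nabla$ is the covariant derivative of $g$, and $H^r$ denotes the $L^2$
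Sobolev spaces of $(\HH,\gamma)$. We fix an integer $s\ge6$. Constants $C$ depend
only on $s$, and ``small'' means below a threshold that depends only on $s$.

We will show that the vacuum metrics for which $(h,w)$ tends to zero in
$H^s\times H^{s-1}$ are labeled, each exactly once, by a single family
$\cO(\nu,z)$ of spin-2 primaries. The precise statement is at the end of
section~\ref{sec:map}. The result is classical, so ``operator'' means an
observable on the gravitational phase space. The region reconstructed is the
future of a hyperboloid, which must be taken later as the amplitude grows.

\section{Graviton Wavefunctions}\label{sec:wave}

Following \cite{AM03}, we take slices of constant mean curvature $3e^{-T}$ and
harmonic spatial coordinates. With $\Gamma=\nabla-D$ and $\psi=(h,w)$, the gauge
conditions and the Einstein constraints are
\begin{equation}
\Xi(\psi)\equiv\left(g^{ij}\Gamma^k_{ij},\;R+6-|\Sigma|_g^2,\;\tr_g\Sigma,\;
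\nabla^j\Sigma_{ij}\right)=0\,.\label{eq:con}
\end{equation}
Substituting eq.~\ref{eq:metric} into the ADM evolution equations gives
\begin{align}
\partial_Th&=2N\Sigma+2(N-1)g+\Lie_Xg\,,\nonumber\\
\partial_Tw&=2\nabla\nabla N-2N({\rm Ric}+2g)-2\Sigma+4N\Sigma g^{-1}\Sigma
+\Lie_X(w+\gamma)\,.\label{eq:ev}
\end{align}
The linearized equations are governed by the operator
\[
Ah=-D^2h-3h+2\gamma\tr_\gamma h\,.
\]
On pure traces $A=-D^2+3$. On traceless tensors, integration by parts gives
Koiso's identity \cite{Ko}
\[
\langle h,Ah\rangle=\tfrac12\|D_kh_{ij}-D_jh_{ik}\|_{L^2}^2+\|D^jh_{ij}\|_{L^2}^2\,.
\]
Hence $A\ge0$. We set $L=1+A$ and equip $\cX^r=H^r\times H^{r-1}$ with the
Lorentz invariant norm
\[
\|\psi\|_r^2=\|L^{r/2}h\|_{L^2}^2+\|L^{(r-1)/2}w\|_{L^2}^2\,.
\]
Let $\cY^r\subset\cX^r$ consist of the pairs that are transverse and traceless
(TT) with respect to $\gamma$. The orthogonal projection $\Pi$ onto TT tensors
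commutes with $A$.

The solution space $\cS$ is the set of vacuum metrics \eqref{eq:metric}, defined
for all sufficiently large $T$, which satisfy eq.~\ref{eq:con} and
\[
\|\psi(T)\|_s\to0\quad\text{as }T\to\infty\,.
\]
No rate of decay is assumed. We require that $\psi$ be locally Lipschitz in $T$
with values in $\cX^{s-1}$ and that $N-1,X\in H^2$. Two metrics that agree at
late times are identified.

\subsection{Scalar and vector perturbations}

The scalar and vector parts of $\psi$ carry no independent data. We show in
appendix~\ref{app:con} that the small solutions of eq.~\ref{eq:con} form a graph
over their TT parts,
\begin{equation}
\psi=\Phi(\Pi\psi),\qquad\|\Phi(\varphi)-\varphi\|_s\le C\|\varphi\|_s^2\,,
\label{eq:graph}
\end{equation}
and that $N$ and $X$ are determined by $\psi$. Eq.~\ref{eq:ev} then becomes
\begin{equation}
\partial_T\psi=F(\psi)=(\cA-1)\psi+P(\psi)\psi+B(\psi),\qquad
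\cA(h,w)=(w,-Ah)\,.\label{eq:F}
\end{equation}
The terms containing the highest derivatives are collected in
\begin{equation}
P(\psi)(h_1,w_1)=\left(nw_1+X^iD_ih_1,\;b^{ij}D_iD_jh_1+X^iD_iw_1\right),
\label{eq:P}
\end{equation}
where $n=N-1$ and $b^{ij}=Ng^{ij}-\gamma^{ij}$. For $3\le r\le s$, the
coefficients $(n,X,b)\in H^r$ and the remainder $B\in\cX^r$ are analytic
functions of small $\psi\in\cX^r$. The coefficients vanish at $\psi=0$, and $B$
vanishes there to second order.

\subsection{Tensor perturbations}

The free evolution is $e^{-T}U(T)$, where $U(T)=e^{T\cA}$. Since the spectrum of
$A$ reaches zero, $U$ is not uniformly bounded, but the spectral theorem gives
$\|U(T)\|\le C(1+|T|)$ on each $\cX^r$. For any curve $\chi(T)$ we pass to the
interaction picture
\[
\tilde\chi(T)=e^TU(-T)\chi(T)\,.
\]
For $T\ge0$, a quadratic term in this picture carries the effective coupling
\[
\kappa(T)=(1+T)^3e^{-T},\qquad\int_T^\infty\kappa\le C\kappa(T)\,.
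\]

We need two facts, which are proved in appendices \ref{app:en} and \ref{app:ex}.
First, suppose that data satisfying eq.~\ref{eq:con} are given at any time
$T_1\ge0$, with $\delta=\|\tilde\psi(T_1)\|_s$ small. Then there is a solution
with these data on $[0,\infty)$, unique among solutions that are small in
$\cX^s$, and
\begin{equation}
\|\tilde\psi(T)\|_s\le\left[1+C\delta\,\kappa(\min(T,T_1))\right]\delta\,.
\label{eq:bound}
\end{equation}
Second, any two solutions with $\sup_{T\ge0}\|\tilde\psi_j\|_s$ small obey
\begin{equation}
\|\tilde\psi_1(T)-\tilde\psi_2(T)\|_{s-1}\le
2\|\tilde\psi_1(T')-\tilde\psi_2(T')\|_{s-1}\quad\text{for all }T,T'\ge0\,.
\label{eq:diff}
\end{equation}

For such a solution $\partial_T\tilde\psi=e^TU(-T)(P\psi+B)$ has norm at most
$C\kappa\delta^2$ in $\cX^{s-1}$. The limit
\begin{equation}
y=(k,p)=\lim_{T\to\infty}\tilde\psi(T)\label{eq:y}
\end{equation}
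therefore exists in $\cX^{s-1}$, with
\begin{equation}
\|\tilde\psi(T)-y\|_{s-1}\le C\kappa(T)\delta^2\,.\label{eq:rate}
\end{equation}
By eq.~\ref{eq:bound} it is also a weak limit in $\cX^s$. By eq.~\ref{eq:graph},
$(1-\Pi)\tilde\psi=O(\kappa\delta^2)$, so $y\in\cY^s$. Letting $T'\to\infty$ in
eq.~\ref{eq:diff} shows that $y$ determines the solution.

Conversely, let $y\in\cY^s$ be small. For $j=1,2,\ldots$ let $\psi_j$ be the
solution with
\[
\psi_j(j)=\Phi\left(e^{-j}U(j)y\right),\qquad\text{so that}\quad
\|\tilde\psi_j(j)-y\|_s\le C\kappa(j)\|y\|_s^2\,.
\]
By eq.~\ref{eq:rate} the limits $y_j$ of these solutions tend to $y$ in
$\cX^{s-1}$. By eq.~\ref{eq:diff} the $\tilde\psi_j$ then converge in
$\cX^{s-1}$, uniformly in $T$. Their limit is a solution with asymptotic value
$y$, and eq.~\ref{eq:bound} passes to it in the form
\[
\|\tilde\psi(T)\|_s\le\left[1+C\kappa(T)\|y\|_s\right]\|y\|_s\,.
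\]
Together with weak convergence, this shows that the limit \eqref{eq:y} holds in
the norm of $\cX^s$ itself. No derivative is lost in either direction.

It remains to remove the smallness assumption. The Einstein equations are
invariant under $\dd s^2\to e^{-2a}\dd s^2$, which acts on $\cS$ by
$(S_a\psi)(T)=\psi(T+a)$. From eq.~\ref{eq:y},
\begin{equation}
y(S_a\psi)=e^{-a}U(a)\,y(\psi)\,.\label{eq:scale}
\end{equation}
For large $a$, any member of $\cS$ becomes one of the small solutions above, and
any $y\in\cY^s$ becomes small. We conclude that \emph{$\psi\mapsto y$ is a
bijection from $\cS$ onto $\cY^s$}. The solution labeled by $y$ exists for
$T\ge a\ge0$ as soon as $(1+a)e^{-a}\|y\|_s$ is small.

These spacetimes are future causally geodesically complete. Indeed $K$ is
positive definite, so the energy $\omega$ of a causal geodesic relative to the
slices obeys $\dd\log\omega/\dd T\le|\nabla N|_g$, which is integrable. The
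coordinate speed is bounded, and the affine parameter $\int e^TN\,\dd T/\omega$
diverges.

\section{Symplectic Product}\label{sec:symp}

In the nonlinear theory the role of the Klein-Gordon inner product is played by
the ADM symplectic form. To evaluate it we must first differentiate the solution
with respect to $y$.

Take $y$ small and $\eta\in\cY^s$. Let $\psi_\lambda$ be the solution labeled by
$y+\lambda\eta$, and set $\chi_\lambda=(\psi_\lambda-\psi_0)/\lambda$. Then
$\tilde\chi_\lambda\to\eta$ at late times, and eq.~\ref{eq:diff} gives
$\|\tilde\chi_\lambda\|_{s-1}\le2\|\eta\|_{s-1}$. By Taylor's theorem,
\[
\partial_T\chi_\lambda=F'(\psi_0)\chi_\lambda+f_\lambda,\qquad
\|f_\lambda\|_{s-2}\le C|\lambda|\,\|\chi_\lambda\|_{s-1}^2\,.
\]
Applying eq.~\ref{eq:lin} to $\chi_\lambda-\chi_{\lambda'}$ with $r=s-2$ and
$T'\to\infty$, we find
\[
\sup_T\|\tilde\chi_\lambda-\tilde\chi_{\lambda'}\|_{s-2}\le
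C(|\lambda|+|\lambda'|)\|\eta\|_{s-1}^2\,.
\]
Thus $\chi=\partial_\lambda\psi_\lambda|_{\lambda=0}$ exists in $\cX^{s-2}$. It
solves the Einstein equations linearized about $\psi_0$, and
$\tilde\chi\to\eta$.

The ADM momentum is $\sqrt g\,(\Sigma^{ij}-2g^{ij})/16\pi G$, and it is conjugate
to $e^{2T}g_{ij}$. Its second term adds a multiple of the variation of $\sqrt g$
to the symplectic potential, and so drops out of the symplectic form. For two
variations $\partial_1,\partial_2$ along $\eta_1,\eta_2$ we have
\[
\Omega=\frac{e^{2T}}{16\pi G}\int\dd^3x\left[\partial_1(\sqrt g\,\Sigma^{ij})\,
\partial_2g_{ij}-(1\leftrightarrow2)\right].
\]
On linearized solutions the integrand obeys a local conservation law \cite{LW}.
The spatial current is bilinear in the variations of $g,\Sigma,N,X$ and their
first derivatives, with bounded coefficients, so it is integrable on $\HH$.
Testing the conservation law against cutoffs with bounded gradient that exhaust
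$\HH$ shows that $\Omega$ is independent of $T$.

Now let $\Omega_0(\chi_1,\chi_2)=\int_\HH(w_1\cdot h_2-w_2\cdot h_1)$, which is
preserved by $U(T)$. Using $\Sigma=(w-h)/2$,
\[
32\pi G\,\Omega=e^{2T}\Omega_0(\chi_1,\chi_2)
+O\!\left(e^{2T}\|\psi_0\|_s\|\chi_1\|_1\|\chi_2\|_1\right)
=\Omega_0(\tilde\chi_1,\tilde\chi_2)+O(\kappa)\,.
\]
Taking $T\to\infty$ we find the exact equality
\begin{equation}
\Omega=\frac{1}{32\pi G}\int_\HH\left(\partial_1p\cdot\partial_2k
-\partial_2p\cdot\partial_1k\right).\label{eq:Omega}
\end{equation}
Both sides scale by $e^{-2a}$ under $S_a$, so this holds on all of $\cS$.

\section{Gauge Invariant Observables}\label{sec:gauge}

Every step above commutes with the isometries $\Lambda$ of $\HH$, so
\begin{equation}
y(\Lambda_*\psi)=\Lambda_*y(\psi)\,.\label{eq:cov}
\end{equation}
No compensating gauge transformation is needed after a boost. We now show that
there is no other redundancy, even under finite diffeomorphisms with no
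prescribed falloff.

Let $f$ be an isometry between the late-time regions of $\psi_1,\psi_2\in\cS$
that takes slices to slices. It preserves the mean curvature and hence $T$, so it
consists of isometries $f_T:(\HH,g_1)\to(\HH,g_2)$. These are bi-Lipschitz for
$\gamma$, with constants tending to one. The map $f$ also preserves the curves
normal to the slices, whose coordinate velocity is $-X$. Therefore
\[
\sup_x{\rm dist}_\gamma\left(f_T(x),f_{T'}(x)\right)\le
C\int_T^{T'}\left(\|X_1\|_{L^\infty}+\|X_2\|_{L^\infty}\right).
\]
The shifts are integrable in time, so $f_T$ converges uniformly to an isometry
$\Lambda$ of $\gamma$. By eq.~\ref{eq:cov} we may assume $\Lambda=1$.

The first condition in eq.~\ref{eq:con} now says that $f_T$ and the identity
$\iota$ are both harmonic maps $(\HH,g_1)\to(\HH,\gamma)$. They are a bounded
distance apart, and we compare them by the method of \cite{SY}. Viewed as a map
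into Minkowski space, $f_T$ obeys $\nabla^2f_T=|\dd f_T|^2f_T$, and likewise for
$\iota$. The function $\beta=-\iota\cdot f_T=\cosh{\rm dist}_\gamma(\iota,f_T)$
thus satisfies
\[
\nabla^2\beta=\left(|\dd\iota|^2+|\dd f_T|^2\right)\beta-2\,\dd\iota\cdot\dd f_T\,.
\]
Let $v,v'$ be the images under $\dd\iota,\dd f_T$ of one vector of a
$g_1$-orthonormal frame, and split them along and across the geodesic joining the
two image points. Their contribution to the right side is
\[
\beta(v_\parallel-v'_\parallel)^2+|v_\perp-v'_\perp|^2
+(\beta-1)\left(|v_\perp|^2+|v'_\perp|^2\right).
\]
At late times the sum of $|v_\perp|^2$ over the frame is close to 2, so
$\nabla^2\beta\ge\beta-1$. On a complete manifold with Ricci curvature bounded
below, a bounded $C^2$ function approaches its supremum along a sequence on which
its Laplacian has nonpositive upper limit \cite{Yau}. Hence $\beta=1$ and
$f_T=\iota$. We see that \emph{two members of $\cS$ are isometric as sliced
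spacetimes if and only if their labels $y$ differ by an isometry of $\HH$}.

One might still ask whether a nonlinear redefinition of $y$ would serve equally
well. Suppose $y':\cS\to\cY^{s-1}$ obeys the scaling law \eqref{eq:scale} and
agrees with the linear theory, in the sense that
\begin{equation}
\|y'(\psi)-\Pi\psi(0)\|_{s-1}\le{\rm const}\,\|\psi(0)\|_s^2\label{eq:tangent}
\end{equation}
for small solutions. By eq.~\ref{eq:rate}, $y$ has this property. For any
$\psi\in\cS$ and large $a$,
\[
y'(\psi)=e^aU(-a)\,y'(S_a\psi)=\Pi\tilde\psi(a)+O(\kappa(a))\,.
\]
Taking $a\to\infty$ gives $y'=y$. This is the usual uniqueness argument for the
linearization of a contraction \cite{St}. It shows that scale covariance and the
linear theory already fix the observables $y$.

\section{Holographic Mapping to the Celestial Sphere}\label{sec:map}

We proceed in two steps. First we decompose $y$ into principal series
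representations. Then we show that the resulting operators are boundary values of
the exact metric.

Let $q(z)=(1+|z|^2,\,2\,{\rm Re}\,z,\,2\,{\rm Im}\,z,\,1-|z|^2)$ and
$\epsilon=\partial_zq/\sqrt2$. The spin-2 conformal primary wavefunctions of
\cite{PS}, restricted to $x\in\HH$, are
\[
E_\nu(x;z)=\frac{m\otimes m}{(-q\cdot x)^{\Delta}},\qquad
m=\epsilon-\frac{\epsilon\cdot x}{q\cdot x}\,q,\qquad\Delta=1+i\nu\,.
\]
They transform in $z$ with weights $(\Delta/2+1,\Delta/2-1)$. It is useful to
introduce half-space coordinates and a null coframe,
\[
x=\frac{q(\xi)+\rho^2(1,0,0,-1)}{2\rho},\qquad
\theta=\frac{\dd\xi}{\sqrt2\,\rho},\qquad\theta^3=\frac{\dd\rho}{\rho}\,.
\]
With $\zeta=\xi-z$ we find
\begin{equation}
-q\cdot x=\frac{\rho^2+|\zeta|^2}{\rho},\qquad
m=\frac{\rho^2\bar\theta-\sqrt2\,\rho\bar\zeta\,\theta^3-\bar\zeta^2\theta}
{\rho^2+|\zeta|^2}\,.\label{eq:half}
\end{equation}
On TT tensors $A=\curl^2$, where $(\curl h)_{ij}=\varepsilon_i{}^{kl}D_kh_{lj}$.
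At $z=\infty$ the wavefunction is proportional to $\rho^\Delta\theta\otimes\theta$,
which is TT and has curl eigenvalue $\pm i(\Delta-1)$. By covariance, one choice
of orientation gives $\curl E_\nu=\nu E_\nu$ for all $z$.

We quote the Plancherel theorem for spin 2 \cite{CH,Ca}; see \cite{CGP} for its
form in terms of these kernels. For a compactly supported symmetric tensor $f$,
the transform
\[
\hat f(\nu,z)=\int_\HH E_\nu(x;z)\cdot f(x)
\]
depends only on $\Pi f$. It extends to a unitary map from the complex square
integrable TT tensors onto $L^2(\mathbb R\times\mathbb C,\mu\,\dd\nu\,\dd^2z)$,
with inverse
\begin{equation}
f=\int_{-\infty}^\infty\dd\nu\,\mu(\nu)\int\dd^2z\,\bar E_\nu\,\hat f,\qquad
\mu(\nu)=\frac{\nu^2+4}{2\pi^3}\,.\label{eq:pl}
\end{equation}
Here $\dd^2z=\dd\,{\rm Re}\,z\;\dd\,{\rm Im}\,z$. We keep one helicity and both
signs of $\nu$, which by the shadow transform is equivalent to keeping both
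helicities with $\nu>0$.

The tensor $Z=p+i\curl k$ evolves under $U(T)$ into $Z_T=e^{iT\curl}Z$. We define
the celestial operators to be its transform,
\begin{equation}
\cO(\nu,z)=\hat p+i\nu\hat k
=\lim_{T\to\infty}e^{(2-\Delta)T}\left(\hat w+i\nu\hat h\right).\label{eq:O}
\end{equation}
At first order the expression under the limit is independent of $T$, and is the
usual symplectic pairing with a conformal primary wavefunction \cite{DPP}.

To describe the range, let $J\hat f=\widehat{\bar f}$ be complex conjugation of
the bulk tensor. This antiunitary involution commutes with multiplication by
$\nu$, because curl is real. We recover the real tensors $k,p$ from
\begin{equation}
\hat p=\frac{\cO+J\cO}{2},\qquad\hat k=\frac{\cO-J\cO}{2i\nu}\,,\label{eq:inv}
\end{equation}
and the Plancherel theorem gives
\begin{equation}
\|y\|_s^2=\int\dd\nu\,\mu(\nu)(1+\nu^2)^{s-1}\int\dd^2z
\left(|\cO|^2+\frac{|\cO-J\cO|^2}{4\nu^2}\right).\label{eq:norm}
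\end{equation}
Let $\cH^s$ be the real Hilbert space of all $\cO$ for which the right side is
finite. Eqs.~\ref{eq:O} and \ref{eq:inv} identify $\cY^s$ isometrically with
$\cH^s$. Note that this norm contains no derivatives on the sphere.

By eq.~\ref{eq:Omega} the exact brackets are those of the canonical pair
$\{k,p\}=32\pi G\,\Pi$. Since curl is symmetric, $Z$ has vanishing bracket with
itself, while $\{Z,\bar Z\}=64\pi iG\curl$. Transforming, we obtain
\begin{equation}
\{\cO(\nu,z),\bar\cO(\nu',z')\}=\frac{128\pi^4iG\,\nu}{\nu^2+4}\,
\delta(\nu-\nu')\,\delta^2(z-z'),\qquad\{\cO,\cO\}=0\,.\label{eq:br}
\end{equation}

For the second step we approach null infinity by sending $T\to\infty$ at fixed
$\xi$ and fixed retarded time $u=\rho e^T$. The computation is a spin-2 version
of the translation representation of \cite{LP}. The volume element of $\HH$ is
$\rho^{-2}\,\dd u\,\dd^2\xi/u$. Hence the frame components of $Z_T/\rho$ have
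total norm $\|Z\|_{L^2}$ in $L^2(\dd u\,\dd^2\xi/u)$ for every $T$.

Suppose first that $\cO$ is smooth with compact support. Eqs.~\ref{eq:half} and
\ref{eq:pl} give
\[
\frac{(\bar\theta\otimes\bar\theta)\cdot Z_T}{\rho}=\int\dd\nu\,\mu\,u^{i\nu}
\int\frac{\dd^2z}{\rho^2}\left(1+\frac{|\xi-z|^2}{\rho^2}\right)^{i\nu-3}\cO(\nu,z)\,.
\]
As $\rho\to0$ the inner integral tends to $\pi\cO(\nu,\xi)/(2-i\nu)$, so this
component converges pointwise, and therefore weakly, to
\[
\frac{1}{2\pi^2}\int\dd\nu\,(2+i\nu)\,u^{i\nu}\,\cO(\nu,\xi)\,.
\]
By Parseval's formula in $\log u$, the squared norm of this limit is
$\int\mu|\cO|^2=\|Z\|_{L^2}^2$, which exhausts the total. The convergence is
therefore strong, and all other components tend to zero. By density the same
holds for every square integrable $\cO$.

For the exact solution, eq.~\ref{eq:rate} gives
$\|e^Tw-{\rm Re}\,Z_T\|_{L^2}\to0$. It follows that the limit
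\[
u\,\cN(u,\xi)=\lim_{T\to\infty}\frac{e^T}{2\rho}\,
(\bar\theta\otimes\bar\theta)\cdot w
\]
exists in $L^2(\dd u\,\dd^2\xi/u)$ and equals one quarter of the previous
expression. Inverting the Fourier transform in $\log u$,
\begin{equation}
\cO(\nu,z)=\frac{4\pi}{1+\Delta}\int_0^\infty\dd u\,u^{1-\Delta}\,\cN(u,z)\,.
\label{eq:news}
\end{equation}
The factor $e^T/2\rho$ is the radius in flat Bondi coordinates, and in the linear
theory $\cN$ is the retarded time derivative of the shear. We may thus regard
$\cN$ as the news, defined here without a conformal compactification. Its
integral over $u$ is the memory. This need not vanish, since eq.~\ref{eq:norm}
restricts only $\cO-J\cO$ near $\nu=0$.

We can now state the result. For each integer $s\ge6$:
\begin{enumerate}
\item Eq.~\ref{eq:O} is a bijection from the space $\cS$ of exact vacuum
solutions onto all of $\cH^s$. Every sufficiently small solution of
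eq.~\ref{eq:con} in $\cX^s$ is initial data for a member of $\cS$. For small
solutions the correspondence between $\psi(0)$ and $\cO$ is bi-Lipschitz in the
norms of order $s-1$.
\item Under Lorentz transformations $\cO(\nu,z)$ is exactly a primary of
dimension $\Delta=1+i\nu$ and spin 2. Under $\dd s^2\to\lambda^2\dd s^2$ it is
multiplied by $\lambda^{2-\Delta}$.
\item The operators $\cO$, up to the isometry group of $\HH$, are a complete
invariant of the sliced late-time geometry.
\item The ADM symplectic form gives them the free brackets \eqref{eq:br}, and
they are obtained at null infinity from eq.~\ref{eq:news}.
\item No other mapping has the same scaling law and reduces to the linear mapping
in the sense of eq.~\ref{eq:tangent}.
\end{enumerate}
The first statement follows from section~\ref{sec:wave} and eq.~\ref{eq:norm}.
The second follows from eqs.~\ref{eq:scale} and \ref{eq:cov}, and the third and
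fifth from section~\ref{sec:gauge}.

The leading-order mapping of \cite{LL} thus has an exact counterpart, in which
one complex family of operators, with no additional mass label, encodes the
metric. Free brackets do not imply trivial scattering. The interactions reside in
the nonlinear relation between $\cO$ and the metric at finite time, and in the
matching to the incoming data. We have not continued the spacetime to the past of
the initial hyperboloid, so the radiation at $u<0$ and that matching lie outside
our construction. The existence of a quantum theory on the celestial sphere also
remains open.

\appendix

\section{Constraints, Lapse and Shift}\label{app:con}

Since $\HH$ has bounded geometry, $H^2\subset L^\infty$ and
$H^r\cdot H^j\subset H^j$ for $r\ge2$ and $0\le j\le r$. The operators $-D^2+c$
with $c>0$ are isomorphisms $H^{j+2}\to H^j$, by coercivity and uniform elliptic
regularity. With $\mathcal KY=\Lie_Y\gamma-\frac23\gamma\dv Y$, the same is true
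of
\[
-\dv\mathcal KY=-D^2Y-\tfrac13\,\dd\dv Y+2Y\,.
\]
A tensor $\frac13f\gamma+\mathcal KY$ can therefore be given any trace and any
divergence, in exactly one way. This is the York decomposition \cite{York}, and
these tensors make up the kernel of $\Pi$.

For $r\ge3$ the map $\Xi$ is analytic near the origin of $\cX^r$, with values in
$H^{r-1}\times H^{r-2}\times H^{r-1}\times H^{r-2}$. Its linearization is
\[
\Xi'(0)\psi=\left(V,\;\dv V+(2-\tfrac12D^2)\tr h,\;\tr\Sigma,\;\dv\Sigma\right),
\qquad V=\dv h-\tfrac12\,\dd\tr h\,.
\]
The first two entries determine $\tr h$ and then $\dv h$. Hence $\Xi'(0)$
vanishes on $\cY^r$ and is an isomorphism on $\ker\Pi$. If $\mathcal R$ denotes
its inverse there, eq.~\ref{eq:con} is equivalent to
\begin{equation}
\psi=\Pi\psi+\Theta(\psi),\qquad
\Theta(\psi)=-\mathcal R\left[\Xi(\psi)-\Xi'(0)\psi\right].\label{eq:fix}
\end{equation}
The map $\Theta$ vanishes to second order, so the contraction principle gives an
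analytic solution $\psi=\Phi(\Pi\psi)$, with $\Phi'=(1-\Theta')^{-1}$ on TT
pairs. The Leibniz rule also gives
$\|\Theta(\psi)\|_{s+1}\le C\|\psi\|_s\|\psi\|_{s+1}$, since in each product all
factors but one can be estimated using $\|\psi\|_s$. Applying this to the
iterates, we have, for $\varphi$ small in $\cY^s$ and $3\le r\le s$,
\begin{equation}
\|\Phi(\varphi)-\varphi\|_{s+1}\le C\|\varphi\|_s\|\varphi\|_{s+1},\qquad
\|\Phi'(\varphi)-1\|_{\cY^r\to\cX^r}\le C\|\varphi\|_s\,.\label{eq:tame}
\end{equation}

When eq.~\ref{eq:con} holds, the time derivatives of $\tr_g\Sigma$ and of
$g^{ij}\Gamma^k_{ij}$ vanish if and only if \cite{AM03}
\begin{align*}
\left(-g^{ij}D_iD_j+3+|\Sigma|_g^2\right)(N-1)&=-|\Sigma|_g^2\,,\\
g^{ij}D_iD_jX^k-g^{ij}\gamma_{ij}X^k+g^{kj}\gamma_{jl}X^l
&=\nabla^kN-2\Sigma^{jk}\nabla_jN+2N\Sigma^{ij}\Gamma^k_{ij}\,.
\end{align*}
The operators on the left are small perturbations of $3-D^2$ and $D^2-2$, and the
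sources lie in $H^{r-1}$. These equations therefore define $N-1$ and $X$ in
$H^{r+1}$ as analytic functions of any small $\psi\in\cX^r$. Both vanish to
second order at $\psi=0$.

In harmonic coordinates the Ricci tensor takes the standard form
\[
{\rm Ric}+2g=-\tfrac12g^{ij}D_iD_jh+\gamma+(2-g^{ij}\gamma_{ij})g+Dh*Dh\,.
\]
The last term is quadratic in $Dh$ with coefficients analytic in $h$, and the
linear part of the right side is $\frac12Lh$. Inserting this expression into
eq.~\ref{eq:ev} defines $F$ for all small $\psi$. Its linear part is $\cA-1$.
Once the terms \eqref{eq:P} are removed, the first component contains only $h$,
$N$, $X$ and $DX$. The second contains at most one derivative of $h$ or $X$, none
of $w$, and two of $N$. The remainder $B$ therefore lies in $\cX^r$, as claimed.

Finally, $F$ is tangent to the constraint set. For any lapse and shift, the time
derivatives of the Einstein constraints under the ADM equations are linear and
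homogeneous in the constraints and their first derivatives. The gauge conditions
are preserved by the choice of $N$ and $X$. Thus $\Xi'(\psi)F(\psi)=0$ whenever
$\Xi(\psi)=0$. By eq.~\ref{eq:fix} this means
\begin{equation}
F(\psi)=\Phi'(\Pi\psi)\,\Pi F(\psi)\,.\label{eq:tan}
\end{equation}

\section{Energy Estimates}\label{app:en}

Fix $3\le r\le s$ and let $\chi=(h_1,w_1)$. The quadratic form
\[
e(\chi,\chi)=\|A^{1/2}L^{(r-1)/2}h_1\|_{L^2}^2+\|L^{(r-1)/2}w_1\|_{L^2}^2
=\|\chi\|_r^2-\|L^{(r-1)/2}h_1\|_{L^2}^2
\]
is conserved by $U$. With $\alpha=D^{r-1}h_1$ and $\beta=D^{r-1}w_1$, we
introduce the correction
\[
I(\chi,\chi)=\int_\HH\left(b^{ij}D_i\alpha\cdot D_j\alpha+n|\beta|^2\right),
\]
and use the same letters for the associated symmetric bilinear forms. The key
estimate is
\begin{equation}
\left|e(\chi,P\chi)+I(\chi,\cA\chi+P\chi)\right|\le C\|\psi\|_s\|\chi\|_r^2
\qquad(\chi\in\cX^{r+1})\,.\label{eq:cancel}
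\end{equation}

To prove it, note that $AL^{r-1}$ and $L^{r-1}$ are differential operators with
parallel coefficients. Hence $e$ differs from $\int(|D\alpha|^2+|\beta|^2)$ by a
bilinear form that is bounded on $\cX^r\times\cX^{r-1}$. This difference
contributes at most $C\|\psi\|_s\|\chi\|_r^2$. The same bound holds for every
term in which a derivative falls on $n$, $X$ or $b$, by the product rule with
$(Dn,DX,Db)\in H^{s-1}$, and for the curvature terms produced by reordering
derivatives. What remains on the left of eq.~\ref{eq:cancel} is the integral of
\[
\tfrac12(\gamma^{ij}+b^{ij})X^kD_k(D_i\alpha\cdot D_j\alpha)
+\tfrac12NX^kD_k|\beta|^2+(n\gamma^{ij}+Nb^{ij})D_j(\beta\cdot D_i\alpha)\,.
\]
Here we used $b^{ij}+n(\gamma^{ij}+b^{ij})=n\gamma^{ij}+Nb^{ij}$. One integration
by parts moves the outer derivative onto the coefficients, and
eq.~\ref{eq:cancel} follows.

Now let $\psi$ be a curve on an interval in $[0,\infty)$ with
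\begin{equation}
\|\psi\|_s+\|\partial_T\psi\|_3\le C\delta(1+T)e^{-T},\qquad\delta\text{ small}.
\label{eq:hyp}
\end{equation}
The same bound then holds for $\partial_Tn$ and $\partial_Tb$ in $L^\infty$.
Suppose that
\[
\partial_T\chi=(\cA-1+P(\psi))\chi+f\,,
\]
with $\chi$ locally square integrable in time in $\cX^{r+1}$ and $\partial_T\chi$
locally square integrable in $\cX^{r-1}$. We define
\[
\cE=\|\tilde\chi\|_r^2+e^{2T}I(\chi,\chi)\,.
\]
Since $\|\chi\|_r\le C(1+T)e^{-T}\|\tilde\chi\|_r$, we find
\begin{align}
\left|\cE-\|\tilde\chi\|_r^2\right|&\le C\delta\kappa\|\tilde\chi\|_r^2\,,\nonumber\\
\left|\partial_T\cE-2\langle\tilde\chi,\tilde f\rangle_r-2e^{2T}I(\chi,f)\right|
&\le C\delta\kappa\|\tilde\chi\|_r^2\,.\label{eq:E}
\end{align}
Three kinds of terms enter the second line. The first is $2e^{2T}$ times the
expression in eq.~\ref{eq:cancel}. The second comes from $\partial_Tn$ and
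$\partial_Tb$. The third comes from the difference between $\|\tilde\chi\|_r^2$
and $e(\tilde\chi,\tilde\chi)$, which has one derivative to spare and is bounded
by
\[
C\|\tilde\chi\|_r\,(1+T)e^T\|P\chi\|_{r-1}\le C\delta\kappa\|\tilde\chi\|_r^2\,.
\]
This last term is how the zero-frequency modes, which $e$ does not control, are
kept bounded.

Suppose further that $f=f_0+f_1$ with
$\|f_0\|_r\le C\delta(1+T)e^{-T}\|\chi\|_r$. Since $\kappa$ is integrable,
Gronwall's inequality applied in either direction of time gives
\begin{equation}
\|\tilde\chi(T)\|_r\le2\|\tilde\chi(T')\|_r
+C\left|\int_{T'}^T(1+t)e^t\|f_1\|_r\,\dd t\right|.\label{eq:lin}
\end{equation}
For $r\le s-1$ this applies to the difference $\chi=\psi_1-\psi_2$ of two
solutions, with $\psi=\psi_1$ and
\[
f_0=\left[P(\psi_1)-P(\psi_2)\right]\psi_2+B(\psi_1)-B(\psi_2)\,.
\]
This proves eq.~\ref{eq:diff}. It applies in the same way to the linearized
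equation, for which $f_0=(P'(\psi)\chi)\psi+B'(\psi)\chi$.

It also proves uniqueness among solutions that are small in $\cX^s$. Any unit
time interval can be translated to $[0,1]$, and there smallness implies
eq.~\ref{eq:hyp}.

\section{Existence of Solutions}\label{app:ex}

We regularize the equation for the TT part $\varphi=\Pi\psi$, so that the
constraints hold exactly at every stage. For $0<\varepsilon\le1$ consider
\[
\partial_T\varphi=\Pi F(\Phi(\varphi))\mp\varepsilon L\varphi\,,
\]
with the upper sign for $T>T_1$ and the lower sign for $T<T_1$.

The first term on the right is Lipschitz from a small ball in $\cY^s$ to
$\cY^{s-1}$. For $0<t\le1$, the semigroup $e^{-\varepsilon tL}$ maps $\cY^{s-1}$
to $\cY^s$ with norm at most $C(\varepsilon t)^{-1/2}$. The contraction principle
therefore gives a solution, continuous in $\cY^s$, which continues as long as
$\|\varphi\|_s$ stays small. By the standard energy estimate for the heat
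equation, $\varphi$ is locally square integrable in time in $\cY^{s+1}$, and
$\partial_T\varphi$ in $\cY^{s-1}$.

Set $\psi=\Phi(\varphi)$. Eqs.~\ref{eq:tan} and \ref{eq:tame} give
\begin{equation}
\partial_T\psi=F(\psi)\mp\varepsilon\Phi'(\varphi)L\varphi
=F(\psi)\mp\varepsilon(L\psi+\sigma),\qquad
\|\sigma\|_{s-1}\le C\|\psi\|_s\|\psi\|_{s+1}\,.\label{eq:visc}
\end{equation}
As long as $\|\tilde\psi\|_s\le2\delta$, eq.~\ref{eq:hyp} holds uniformly in
$\varepsilon$. We may then use eq.~\ref{eq:E} with $r=s$, $\chi=\psi$ and
$f=B\mp\varepsilon(L\psi+\sigma)$.

The term $B$ contributes $O(\delta\kappa\|\tilde\psi\|_s^2)$. For the other terms
we use $|\langle\tilde\chi,\tilde f\rangle_s|\le\|\tilde\chi\|_{s+1}\|\tilde
f\|_{s-1}$ and, after one integration by parts,
$|I(\chi,f)|\le C\|\psi\|_s\|\chi\|_{s+1}\|f\|_{s-1}$. Since $L$ commutes with
$U$, they contribute
\[
\mp2\varepsilon\|\tilde\psi\|_{s+1}^2\left[1+O(\delta\kappa)\right],
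\]
which has the favorable sign. Thus $\pm\partial_T\cE\le C\delta\kappa\,\cE$.
Integrating from $T_1$ gives eq.~\ref{eq:bound}, uniformly in $\varepsilon$. For
small $\delta$ this improves the assumed bound $2\delta$, so the regularized
solution exists on all of $[0,\infty)$.

The extra term in eq.~\ref{eq:visc} is $O(\varepsilon)$ in $\cX^3$. By
eq.~\ref{eq:lin} with $r=3$, the regularized solutions converge in $\cX^3$ as
$\varepsilon\to0$, uniformly on bounded intervals. By interpolation they converge
in $\cX^{s-1}$. The limit satisfies $\Xi(\psi)=0$ and $\partial_T\psi=F(\psi)$,
and it inherits eq.~\ref{eq:bound} by weak lower semicontinuity.

Finally, the equation shows that $\psi$ is Lipschitz in $\cX^{s-1}$ and twice
continuously differentiable in $\cX^{s-3}$. For $s\ge6$ the metric
\eqref{eq:metric} is therefore of class $C^2$. It satisfies the ADM constraint
and evolution equations, and so it is Ricci flat.

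\begin{thebibliography}{99}
\bibitem{LL} C.~Liu and D.~A.~Lowe, ``Conformal wavefunctions for graviton
amplitudes,'' arXiv:2109.00037.
\bibitem{PSS} S.~Pasterski, S.-H.~Shao and A.~Strominger, ``Flat space amplitudes
and conformal symmetry of the celestial sphere,'' Phys. Rev. D {\bf 96}, 065026
(2017).
\bibitem{dBS} J.~de Boer and S.~N.~Solodukhin, ``A holographic reduction of
Minkowski space-time,'' Nucl. Phys. B {\bf 665}, 545 (2003).
\bibitem{CFS} C.~Cheung, A.~de la Fuente and R.~Sundrum, ``4D scattering
amplitudes and asymptotic symmetries from 2D CFT,'' JHEP {\bf 01}, 112 (2017).
\bibitem{PS} S.~Pasterski and S.-H.~Shao, ``A conformal basis for flat space
amplitudes,'' Phys. Rev. D {\bf 96}, 065022 (2017).
\bibitem{DPP} L.~Donnay, S.~Pasterski and A.~Puhm, ``Asymptotic symmetries and
celestial CFT,'' JHEP {\bf 09}, 176 (2020).
\bibitem{PP} S.~Pasterski and A.~Puhm, ``Shifting spin on the celestial sphere,''
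Phys. Rev. D {\bf 104}, 086020 (2021).
\bibitem{AS} A.~Ashtekar and M.~Streubel, ``Symplectic geometry of radiative
modes and conserved quantities at null infinity,'' Proc. R. Soc. A {\bf 376}, 585
(1981).
\bibitem{Fr} H.~Friedrich, ``On purely radiative space-times,'' Commun. Math.
Phys. {\bf 103}, 35 (1986).
\bibitem{CP} P.~T.~Chru\'sciel and T.-T.~Paetz, ``Solutions of the vacuum
Einstein equations with initial data on past null infinity,'' arXiv:1307.0321.
\bibitem{DHR} M.~Dafermos, G.~Holzegel and I.~Rodnianski, ``A scattering theory
construction of dynamical vacuum black holes,'' arXiv:1306.5364.
\bibitem{KK} I.~Kadar and L.~Kehrberger, ``Scattering, polyhomogeneity and
asymptotics for quasilinear wave equations from past to future null infinity,''
arXiv:2501.09814.
\bibitem{AM03} L.~Andersson and V.~Moncrief, ``Elliptic-hyperbolic systems and
the Einstein equations,'' Ann. Henri Poincar\'e {\bf 4}, 1 (2003).
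\bibitem{AM11} L.~Andersson and V.~Moncrief, ``Einstein spaces as attractors for
the Einstein flow,'' J. Diff. Geom. {\bf 89}, 1 (2011).
\bibitem{WY} J.~Wang and W.~Yuan, ``Global stability of the open Milne
spacetime,'' arXiv:2307.04405.
\bibitem{DKM} M.~Dahl, K.~Kr\"oncke and S.~McCormick, ``The volume-renormalized
mass from a Hamiltonian perspective,'' arXiv:2506.11841.
\bibitem{Ko} N.~Koiso, ``Non-deformability of Einstein metrics,'' Osaka J. Math.
{\bf 15}, 419 (1978).
\bibitem{LW} J.~Lee and R.~M.~Wald, ``Local symmetries and constraints,''
J. Math. Phys. {\bf 31}, 725 (1990).
\bibitem{SY} R.~Schoen and S.-T.~Yau, ``Compact group actions and the topology of
manifolds with non-positive curvature,'' Topology {\bf 18}, 361 (1979).
\bibitem{Yau} S.-T.~Yau, ``Harmonic functions on complete Riemannian manifolds,''
Commun. Pure Appl. Math. {\bf 28}, 201 (1975).
\bibitem{St} S.~Sternberg, ``Local contractions and a theorem of Poincar\'e,''
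Amer. J. Math. {\bf 79}, 809 (1957).
\bibitem{CH} R.~Camporesi and A.~Higuchi, ``Spectral functions and zeta functions
in hyperbolic spaces,'' J. Math. Phys. {\bf 35}, 4217 (1994).
\bibitem{Ca} R.~Camporesi, ``The Helgason Fourier transform for homogeneous
vector bundles over Riemannian symmetric spaces,'' Pacific J. Math. {\bf 179},
263 (1997).
\bibitem{CGP} M.~S.~Costa, V.~Gon\c{c}alves and J.~Penedones, ``Spinning AdS
propagators,'' JHEP {\bf 09}, 064 (2014).
\bibitem{LP} P.~D.~Lax and R.~S.~Phillips, ``Translation representations for the
solution of the non-Euclidean wave equation,'' Commun. Pure Appl. Math. {\bf 32},
617 (1979).
\bibitem{York} J.~W.~York, ``Conformally invariant orthogonal decomposition of
symmetric tensors on Riemannian manifolds and the initial-value problem of
general relativity,'' J. Math. Phys. {\bf 14}, 456 (1973).
\end{thebibliography}

\end{document}
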